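\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lip}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\err}{\mathrm{err}}

\begin{document}

\title{A sharp quantitative ergodic theorem for filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ergodic Markov signal on a Polish space is observed in white noise. We show, with no further assumption on the model, that if the signal mixes in total variation at a log-convex rate $r(t)$, then the signal-filtering pair approaches equilibrium at the rate $r(\kappa t)+e^{-ct}$, for every $\kappa<1/2$. Thus geometric ergodicity and all polynomial exponents are inherited. The constant $1/2$ is optimal and is not attained. As an application, the filter of every geometrically ergodic signal is exponentially stable. For arbitrary, possibly noiseless, observations the same rate of convergence holds as soon as the filter forgets the initial state at all.
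\end{abstract}
\maketitle

\section{Introduction}

Let $X=(X_t)_{t\ge0}$ be a time homogeneous Markov process with c\`adl\`ag paths in a Polish space $\s$, Borel transition kernels $P_t$ and initial distribution $\nu$. This {\em signal} is seen through the {\em observation} process
\begin{equation}\label{Y}
Y_t=\int_0^t h(X_s)ds+\sigma B_t,\quad t\ge0 .
\end{equation}
Here $\sigma>0$, $B$ is a $d$-dimensional Brownian motion independent of $X$, and $h:\s\to\Real^d$ is a Borel function such that $\int_0^t|h(X_s)|^2ds<\infty$ a.s.\ for all $t$ and all starting points. The {\em filtering process} is $\pi_t=\P_\nu(X_t\in\cdot\,|\F^Y_t)$, where $\F^Y_t=\sigma\{Y_s,s\le t\}$.

We write $\mathcal P(\s)$ for the probability measures on $\s$ with the weak topology, and $\|u-v\|=\sup_A|u(A)-v(A)|$. The path of increments $(Y_{s+v}-Y_s)_{0\le v\le t-s}$ is denoted by $Y_{s,t}$, and $W_t$ is the law of $\sigma B$ on $[0,t]$. By the Cameron--Martin theorem the law of $(Y_{0,t},X_t)$ under $\P_x$ has the form
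\begin{equation}\label{K}
K_t(x,dy,dx')=G_t(x,y,x')\,W_t(dy)\,P_t(x,dx')
\end{equation}
with a Borel function $G_t>0$. The filter started from $u\in\mathcal P(\s)$ at time $s$ is the probability measure
$$
\pi_{s,t}(u)(dx')\ \propto\ \int u(dx)\,G_{t-s}(x,Y_{s,t},x')\,P_{t-s}(x,dx'),
$$
taken, as usual, in its version which is weakly right continuous in $t$. By the Bayes formula $\pi_t=\pi_{0,t}(\nu)$. The pair $(X,\pi)$ is a Markov process, which can be started from any point of $\s\times\mathcal P(\s)$.

The signal is called {\em ergodic} if it has an invariant distribution $\mu$ and $\|P_t(x,\cdot)-\mu\|\to0$ for every $x$. Its mixing coefficient is
$$
\beta(t)=\int\|P_t(x,\cdot)-\mu\|\,\mu(dx).
$$
Whether the filter inherits ergodicity from the signal is a question which goes back to H.~Kunita \cite{Ku}; the gap in his argument is explained in \cite{BCL}. For finite $\s$, P.~Chigansky \cite[Theorem 1.1]{Ch} proved that $(X,\pi)$ has a unique invariant measure, converges to it in law and obeys the law of large numbers. The qualitative problem for general ergodic signals was solved by R.~van Handel \cite{vH09} (see also \cite{TvH12,TvH14}), who also showed that triviality of the tail of $X$ would not be enough \cite{vH12}. These results give no rate of convergence. To our knowledge, rates have been obtained only under structural assumptions, such as a finite state space \cite{LM}, linearity, or two-sided bounds on transition densities (see Section \ref{survey}).

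We show that no such assumption is needed, and determine how much of the speed of the signal can be lost in filtering. By a {\em rate} we mean a function $r=e^{-\phi}$ on $[0,\infty)$ such that $\phi(0)=0$, $\phi$ is nondecreasing and unbounded, and $\phi(t)/t$ is nonincreasing. Any log-convex function decreasing from $1$ to $0$ is a rate, for example $e^{-\lambda t}$, $(1+t)^{-\alpha}$, or $e^{-t^\alpha}$ with $\alpha<1$. Our hypothesis concerns the signal alone:
\begin{equation}\label{A}
\beta(t)+\|\nu P_t-\mu\|=O\big(r(t)\big).
\end{equation}
It holds with $r(t)=e^{-\lambda t}$ if $X$ is {\em geometrically ergodic}, i.e.\ $\|P_t(x,\cdot)-\mu\|\le V(x)e^{-\lambda t}$ with $\mu(V)<\infty$, and if $\nu(V)<\infty$.

Let $\Lip$ be the class of Borel functions $g:\s\times\mathcal P(\s)\to[0,1]$ with $|g(x,u)-g(x,v)|\le\|u-v\|$. The distance of the pair from an invariant measure $\M$ is measured by
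$$
D_\nu(t)=\sup_{g\in\Lip}\big|\E_\nu g(X_t,\pi_t)-\M(g)\big| .
$$

\begin{thm}\label{main}
Let $X$ be ergodic. Then $(X,\pi)$ has a unique invariant measure $\M$, which has the form $u(dx)\M_\pi(du)$, and the following hold for every $\nu$.
\begin{enumerate}
\item[(i)] If $g\in\Lip$, or if $g$ is bounded and continuous, then $\P_\nu$-a.s.
$$
\lim_{t\to\infty}\frac1t\int_0^tg(X_s,\pi_s)ds=\M(g)=\lim_{t\to\infty}\E_\nu g(X_t,\pi_t).
$$
\item[(ii)] If \eqref{A} holds with a rate $r$, then for every $\kappa\in(0,1/2)$ there is a constant $c>0$, independent of $\nu$, such that
\begin{equation}\label{rate}
D_\nu(t)=O\big(r(\kappa t)+e^{-ct}\big).
\end{equation}
\item[(iii)] If $\int_0^\infty\big(\beta(t)+\|\nu P_t-\mu\|\big)dt<\infty$ and $g\in\Lip$, then the processes
$n^{-1/2}\int_0^{nt}\big(g(X_s,\pi_s)-\M(g)\big)ds$, $t\in[0,1]$,
converge in law to a constant multiple of Brownian motion.
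\end{enumerate}
\end{thm}

Part (i) is essentially a consequence of \cite{vH09}, although our proof does not rely on that paper. The new assertions are (ii) and (iii). By (ii), geometric ergodicity of the signal makes $D_\nu$ decay exponentially, and a polynomial rate $t^{-\alpha}$ passes to the pair with the same $\alpha$. Nothing faster can be expected, since $D_\nu(t)\ge\|\nu P_t-\mu\|$. For intermediate rates the value of $\kappa$ matters, and the next theorem shows that its range in (ii) is exact.

\begin{thm}\label{sharp}
Each of the following occurs for some ergodic signal, observed as in \eqref{Y}.
\begin{enumerate}
\item[(a)] For an arbitrary given rate $r$: $\beta=O(r)$ and $\varlimsup_{t\to\infty}D_\mu(t)/r(\kappa t)>0$ for all $\kappa>1/2$.
\item[(b)] For a suitable rate $r$: $\beta=O(r)$ and $\varlimsup_{t\to\infty}D_\mu(t)/\big(r(t/2)+e^{-ct}\big)=\infty$ for all $c>0$.
\item[(c)] $\varlimsup_{t\to\infty}D_\mu(t)/\big(\beta(ct)+e^{-ct}\big)=\infty$ for all $c>0$.
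\end{enumerate}
\end{thm}

For example, if $\beta(t)=O(e^{-t^\alpha})$ with $0<\alpha<1$, then $\varlimsup t^{-\alpha}\log D_\mu(t)\le-2^{-\alpha}$, and by (a) equality is possible. Part (b) excludes $\kappa=1/2$ in \eqref{rate}. Part (c) shows that some regularity of $r$ is needed, however small $\kappa$ is.

Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{pr1} and \ref{pr2}. In Section \ref{apl} we deduce rates of filter stability and extend \eqref{rate} to arbitrary observation models.

\section{The proof of Theorem \ref{main}}\label{pr1}

We cut time into blocks and mark some of them at random, in such a way that at a marked block the signal forgets its past even when the observations are given. Most blocks have a definite chance of being marked. Two copies of the signal are therefore very likely to have a common mark, unless one of them spends almost half of its time in the exceptional blocks. This last event involves only one copy, so its probability can be estimated without conditioning on $Y$.

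The marks are a variant of Nummelin's splitting, and Lemma \ref{split} adapts the classical construction of small sets; see \cite{Nu}. Two copies of the signal sharing the same observations were used in \cite{KV,DFMP,DMR}.

Below $C$ denotes constants which do not depend on $t$ or $n$. We set $\phi=0$ on $(-\infty,0)$. Every rate then satisfies
\begin{equation}\label{sub}
\phi(s+t)\le\phi(s)+\phi(t)\quad(s,t\in\Real),\qquad \phi(at)\ge a\phi(t)\quad(a\le1,\ t\ge0).
\end{equation}
Note also that {\em every} $\nu$ satisfies \eqref{A} with some rate. Indeed, the left hand side $b(t)$ of \eqref{A} decreases to zero, and the log-convex function
\begin{equation}\label{exist}
r(t)=\frac1{b(0)+1}\sum_{j\ge1}\big(b(j-1)-b(j)+2^{-j}\big)e^{-t/j}
\end{equation}
satisfies $b=O(r)$, as the terms with $j>t$ show. This rate is integrable if $b$ is.

\subsection{Three lemmas}

A {\em splitting} of length $T$ is a Borel function $q(x,y,x')\in[0,1]$ with the following two properties.
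\begin{enumerate}
\item[(S1)] $q(x,y,x')K_T(x,dy,dx')=\alpha(x,dy)\Gamma(y,dx')$ for all $x$, with a kernel $\alpha$ and a probability kernel $\Gamma$.
\item[(S2)] The measures $\int\alpha(x,dy)\Gamma(y,\cdot)$, $x\in\s$, are multiples of a single $\Gamma_0\in\mathcal P(\s)$.
\end{enumerate}
Its {\em defect} is $\P_\mu\big(q(X_0,Y_{0,T},X_T)=0\big)$.

\begin{lem}\label{split}
If $\beta(L)<1/3$, there is a splitting of length $2L$ with defect at most $7\beta(L)$.
\end{lem}

\begin{proof}
Let $p(x,z)$ be a jointly measurable density of the absolutely continuous part of $P_L(x,dz)$ with respect to $\mu$. Since $\mu\{p(x,\cdot)=0\}\le\|P_L(x,\cdot)-\mu\|$, we have $\mu\otimes\mu\{p=0\}\le\beta(L)$. Hence each of the sets
$$
\s_1=\big\{x:\mu\{p(x,\cdot)=0\}<1/3\big\},\qquad \s_2=\big\{x':\mu\{p(\cdot,x')=0\}<1/3\big\}
$$
has $\mu$-measure at least $1-3\beta(L)$. Put $w(x,y,z)=G_L(x,y,z)p(x,z)$. Let $b_1(x,y)$ and $b_2(y',x')$ be the largest numbers in $\{0\}\cup\{1/j:j\ge1\}$ for which
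$$
\mu\{z:w(x,y,z)\ge b_1\}\ge2/3,\qquad\mu\{z:w(z,y',x')\ge b_2\}\ge2/3 .
$$
As $G_L>0$, we have $b_1>0$ for $x\in\s_1$ and $b_2>0$ for $x'\in\s_2$. The two sets in the last display intersect in a set of measure at least $1/3$. Writing $y,y'$ for the two halves of the observation path and using the Markov property at time $L$, we get
$$
K_{2L}(x,dy\,dy',dx')\ge\tfrac13\,b_1(x,y)W_L(dy)\;b_2(y',x')W_L(dy')\mu(dx').
$$
Let $q$ be a jointly measurable density of the right hand side with respect to the left. The product form gives (S1) and (S2).

For $x\in\s_1$ the set $\{q(x,\cdot,\cdot)=0,\ x'\in\s_2\}$ is $W_{2L}\otimes\mu$-null. By \eqref{K}, its $K_{2L}(x,\cdot)$-measure is at most the mass of the singular part of $P_{2L}(x,\cdot)$, and so at most $\|P_{2L}(x,\cdot)-\mu\|$. The defect is thus bounded by $6\beta(L)+\beta(2L)\le7\beta(L)$.
\end{proof}

Given $T>0$, the $k$-th {\em block} is the triple $(X_{(k-1)T},Y_{(k-1)T,kT},X_{kT})$. Suppose that a Borel set of such triples has been declared {\em bad}. Let $N_{k,n}$ be the number of bad blocks with indices in $(k,n]$, and let $N_n=N_{0,n}$.

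\begin{lem}\label{dev}
For every $\eps\in(0,1)$ there is $\delta>0$, depending only on $\eps$, with the following property. Suppose that $\beta=O(r)$ for a rate $r=e^{-\phi}$, and that the first block is bad with $\P_\mu$-probability at most $\delta$. Then there is $c>0$ such that, with $\psi(t)=\min(\phi(t),ct^+)$,
\begin{equation}\label{LD}
\P_\nu(N_n\ge an)\le Ce^{-\psi((a-\eps)nT)},\quad n\ge1,
\end{equation}
for every $a\le1$ and every $\nu$ satisfying \eqref{A}. The constant $C$ may depend on $a$ and $\nu$.
\end{lem}

\begin{proof}
Take $T=1$ by scaling time. After renaming $\eps$, it suffices to prove that for $a\in(0,1]$ and large $n$
\begin{equation}\label{goal}
\P_\nu\big(N_n>(a+6\eps)n\big)\le Ce^{-\psi(m)},\qquad m:=an .
\end{equation}
Let $\eta=\eps/216$ and $\delta=\eta^2$.

{\em Step 1: a time scale.} With $c\le\eps$ and an integer $j_0$ to be chosen, put
$$
\lambda=\psi(m)/m\le c,\quad \ell=\lceil(1+\eps)/\lambda\rceil,\quad J=\lfloor\psi(m)\rfloor-j_0,\quad M=\lceil n/\ell\rceil .
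$$
Since $\psi(m)\to\infty$, for large $n$ we have $J\ge1$ and
\begin{equation}\label{sizes}
J\ell\le(1+2\eps)m,\quad M\ell\le2n,\quad M\le CJ,\quad e^{-J}\le Ce^{-\psi(m)}.
\end{equation}
The definition of a rate gives $\phi(s)\ge\lambda\min(s,m)$, whence $e^jr(j\ell)\le e^{-\eps j}+e^{j-\psi(m)}$. Using this for $j>j_0$, and $\ell\ge1/c$ for $j\le j_0$, we obtain
$$
\sum_{j=1}^Je^jr(j\ell)\le j_0e^{j_0}r(1/c)+\sum_{j>j_0}e^{-\eps j}+2e^{-j_0}.
$$
The right hand side is as small as we wish if $j_0$ is large and then $c$ is small. So we can fix $j_0$ and $c$, independently of $a,n,\nu$, in such a way that $\Delta(u):=\sum_{j=1}^Je^j\|uP_{j\ell}-\mu\|$ satisfies
\begin{equation}\label{Delta}
\int\Delta(\delta_x)\mu(dx)\le\eta^2,\qquad \sup_t\Delta(\nu P_t)=\Delta(\nu)\le C .
\end{equation}

{\em Step 2: entrance times.} Let $Z_i=X_{i\ell}$ and $\xi_i=N_{(i-1)\ell,i\ell}/\ell\in[0,1]$. Since $\E_\mu\xi_1\le\eta^2$, the set
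$$
\s_0=\{x:\Delta(\delta_x)+\E_x\xi_1\le\eta\}
$$
has $\mu(\s_0)\ge1-2\eta$. Let $\varsigma=\min\{i\ge1:Z_i\in\s_0\}$. For any initial law $u$, decomposing the event $\{Z_j\in\s_0\}$ according to $\varsigma$ gives
$$
\mu(\s_0)\P_u(\varsigma>j)=\mu(\s_0)-uP_{j\ell}(\s_0)+\sum_{k=1}^j\E_u\big[P_{(j-k)\ell}(Z_k,\s_0)-\mu(\s_0);\,\varsigma=k\big].
$$
For $z\in\s_0$ we have $\sum_{i=0}^Je^i|P_{i\ell}(z,\s_0)-\mu(\s_0)|\le3\eta$. Multiply the identity by $e^j$ and sum over $j$. For $\Theta(u):=\sum_{j=1}^Je^j\P_u(\varsigma>j)$ this yields
$$
(1-2\eta)\Theta(u)\le\Delta(u)+3\eta\sum_{k=1}^Je^k\P_u(\varsigma>k-1)\le\Delta(u)+3e\eta\big(1+\Theta(u)\big),
$$
and therefore
\begin{equation}\label{Theta}
\Theta(u)\le2\Delta(u)+17\eta .
\end{equation}

{\em Step 3: truncated excursions.} Let $\varsigma_0=0$, and let $\varsigma_1<\varsigma_2<\dots$ be the positive times at which $Z$ visits $\s_0$; they are finite by ergodicity. Put $L_i=\varsigma_i-\varsigma_{i-1}-1$ and $V_i=\xi_{\varsigma_{i-1}+1}+\min(L_i,J)$. Then
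$$
\E_ue^{V_1}\le\E_ue^{\xi_1}+e\,\E_u\big(e^{\min(L_1,J)}-1\big)\le1+2\E_u\xi_1+e\,\Theta(u).
$$
By \eqref{Delta} and \eqref{Theta}, this is at most $C$ for $u=\nu$, and at most $1+54\eta$ for $u=\delta_x$ with $x\in\s_0$. The Markov property at the times $\ell\varsigma_i$ gives $\E_\nu e^{V_1+\dots+V_M}\le Ce^{54\eta M}$, so that
\begin{equation}\label{chern}
\P_\nu(V_1+\dots+V_M>J+54\eta M)\le Ce^{-J}.
\end{equation}

{\em Step 4: long excursions.} Let $s=\lceil\eps J\rceil$. If $\varsigma_{i-1}<M$ and $L_i\ge J+s$ for some $i$, then there is a multiple $k$ of $s$, $0\le k\le M+s$, such that none of $Z_{k+1},\dots,Z_{k+J}$ is in $\s_0$. For a given $k$ this has probability at most $e^{-J}\Theta(\nu P_{k\ell})\le Ce^{-J}$. By \eqref{sizes} there are at most $C$ values of $k$. Hence, outside an event of probability $Ce^{-J}$, we have $L_i\le(1+\eps)\min(L_i,J)$ whenever $\varsigma_{i-1}<M$. If the event in \eqref{chern} is excluded as well, then
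$$
N_n\le\ell\sum_{i:\,\varsigma_{i-1}<M}(\xi_{\varsigma_{i-1}+1}+L_i)\le(1+\eps)\ell(J+54\eta M)\le(a+6\eps)n
$$
by \eqref{sizes}. This proves \eqref{goal}.
\end{proof}

Now fix $\eps$, take $\delta$ from Lemma \ref{dev}, and use Lemma \ref{split} to choose a splitting $q$, of some length $T$, with defect less than $\delta$. Let $q_k$ be the value of $q$ on the $k$-th block. Choose $\theta\in(0,1)$ with $\P_\mu(q_1<\theta)\le\delta$ and put $\varrho=1-\theta^2$. From now on the $k$-th block is {\em bad} if $q_k<\theta$, so that \eqref{LD} holds. It is {\em marked} if $U_k<q_k$, where $U_1,U_2,\dots$ are independent uniform variables on $[0,1]$, independent of $(X,Y)$. Let
$$
\G_k=\sigma\{X_0,X_T,\dots,X_{kT},\ Y_{0,kT},\ U_1,\dots,U_k\}.
$$

\begin{lem}\label{switch}
Let $0\le k\le n$ and $t\ge nT$. Under $\P_\nu$, adjoin a copy $(X',U')$ which, given $Y_{0,t}$, is independent of $(X,U)$ and has the conditional law that $(X,U)$ has under $\P_{\bar\nu}$. Define its blocks using the same observations. Then for every $\sigma$-field $\K\subseteq\G_k$
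$$
\big\|\P_\nu(X_t\in\cdot\,|\K\vee\F^Y_t)-\pi_{0,t}(\bar\nu)\big\|\le\E\Big[\varrho^{(n-k-N_{k,n}-N'_{k,n})^+}\Big|\K\vee\F^Y_t\Big].
$$
\end{lem}

\begin{proof}
The copy is well defined, since all the laws of $Y_{0,t}$ are equivalent. Let $k<j\le n$. Condition on $\G_{j-1}$, on $Y_{(j-1)T,jT}=y$ and on the $j$-th block being marked. By (S1), $X_{jT}$ then has the law $\Gamma(y,\cdot)$, and so $(Y_{jT,t},X_t)$ has the law $\int\Gamma(y,dz)K_{t-jT}(z,\cdot)$. Disintegrating this law with respect to $Y_{jT,t}$, we obtain a random measure $\Pi_j$, which is a function of $Y_{0,t}$ alone and is the same for all initial distributions, such that
$$
\P(X_t\in\cdot\,,\ j\text{ is marked}\,|\G_{j-1}\vee\F^Y_t)=\Pi_j(\cdot)\,\P(j\text{ is marked}\,|\G_{j-1}\vee\F^Y_t).
$$
Let $\chi$ be the first index after $k$ which is marked in both copies. The event $\{\chi=j\}$ is the intersection of an event in $\G_{j-1}\vee\G'_{j-1}$ with the event that $j$ is marked in both. By conditional independence of the copies,
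$$
\P(X_t\in\cdot\,,\chi=j|\K\vee\F^Y_t)=\Pi_j(\cdot)\P(\chi=j|\K\vee\F^Y_t)=\P(X'_t\in\cdot\,,\chi=j|\K\vee\F^Y_t).
$$
The law of $X'_t$ given $\K\vee\F^Y_t$ is $\pi_{0,t}(\bar\nu)$. Hence the distance in question is at most the conditional probability that there is no common mark in $(k,n]$. Given $X,X',Y_{0,t}$ and $\K$, the indices in $(k,n]$ which are bad in neither copy become common marks independently, each with probability at least $\theta^2$. There are at least $n-k-N_{k,n}-N'_{k,n}$ of them.
\end{proof}

\subsection{The rate of convergence}\label{sec-rate}

We prove (ii), constructing $\M$ along the way. Choose $a<1/2$ and $\eps>0$ with $a-4\eps>\kappa$, and let $n=\lfloor t/T\rfloor$. Call a function of $t$ {\em negligible} if it is $O(r(\kappa t)+e^{-c't})$ for some $c'>0$ independent of $\nu$.

Apply Lemma \ref{switch} with $\bar\nu=\nu$ and $\K=\G_k$. The conditional law on its left hand side is then $\pi_{kT,t}(\delta_{X_{kT}})$, and we get, for $k\le n$,
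\begin{multline}\label{key}
\|\pi_{kT,t}(\delta_{X_{kT}})-\pi_t\|\le\P_\nu(k+N_{k,n}\ge an|\G_k\vee\F^Y_t)\\
+\P_\nu(N_n\ge an|\F^Y_t)+\varrho^{(1-2a)n}.
\end{multline}
The case $k=0$ and \eqref{LD} show that the conditional mixing coefficient
\begin{equation}\label{cond}
\beta^Y_\nu(t):=\E_\nu\|\pi_{0,t}(\delta_{X_0})-\pi_t\|\quad\text{is negligible.}
\end{equation}

Under $\P_\mu$, extend $X$ and the increments of $Y$ to a stationary process on $\Real$. Let $\tilde\pi_t$ be the conditional law of $X_t$ given all the increments of $Y$ on $(-\infty,t]$. The pair $(X,\tilde\pi)$ is stationary, and $\tilde\pi_t=\pi_{0,t}(\tilde\pi_0)$ by the Bayes formula. So the law $\M$ of $(X_0,\tilde\pi_0)$ is invariant, and it has the form $u(dx)\M_\pi(du)$ by construction. As $\tilde\pi_t$ is the conditional expectation of $\pi_{0,t}(\delta_{X_0})$ given the same increments, Jensen's inequality yields
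\begin{equation}\label{stat}
D_\mu(t)\le\E_\mu\|\tilde\pi_t-\pi_{0,t}(\mu)\|\le\beta^Y_\mu(t).
\end{equation}

It remains to compare $\P_\nu$ with $\P_\mu$. Let $(X,Y,U)$ have the law $\P_\nu$, and let $(X^*,Y^*,U^*)$ be an {\em independent} system with the law $\P_\mu$ and filter $\pi^*$. Let $\tau$ be the first index marked in both systems, and $\tau_n=\min(\tau,n)$. Let $R$ count the indices up to $\tau_n$ which are bad in neither system. Then $\P(R\ge\eps n)\le\varrho^{\eps n-1}$ and
$$
\tau_n+N_{\tau_n,n}\le R+N_n+N^*_n .
$$
By independence, \eqref{LD}, and \eqref{sub} applied to $\psi$,
\begin{align*}
\P\big(N_n+N_n^*\ge(a-\eps)n\big)&\le\sum_{0\le j\le1/\eps}\P_\nu(N_n\ge j\eps n)\,\P_\mu\big(N_n\ge(a-(j+2)\eps)n\big)\\
&\le Ce^{-\psi((a-4\eps)nT)}.
\end{align*}
Consequently $\P(\tau_n+N_{\tau_n,n}\ge an)$ is negligible. In particular so is $\P(\tau>n)$, and $\tau<\infty$ a.s.

For $t\ge\tau T$ put $\hat\pi_t=\pi_{\tau T,t}(\delta_{X_{\tau T}})$, and define $\hat\pi^*_t$ in the same way from the starred system. The event $\{\tau=k\}$ is determined by $\G_k$ and the starred system, and the latter can be added to the conditioning in \eqref{key} by independence. Multiply \eqref{key} by $\one_{\{\tau=k\}}$, sum over $k\le n$ and take expectations:
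\begin{equation}\label{hat}
\E\big[\|\hat\pi_t-\pi_t\|;\,\tau\le n\big]\le\P(\tau_n+N_{\tau_n,n}\ge an)+\P_\nu(N_n\ge an)+\varrho^{(1-2a)n}.
\end{equation}
This is negligible, and by symmetry so is its starred analogue. By (S2), given $\tau$, both $X_{\tau T}$ and $X^*_{\tau T}$ have the law $\Gamma_0$. The Markov property therefore gives
\begin{equation}\label{law}
\big(\tau,(X_t,\hat\pi_t)_{t\ge\tau T}\big)\overset{\rm law}=\big(\tau,(X^*_t,\hat\pi^*_t)_{t\ge\tau T}\big).
\end{equation}
Thus, for $g\in\Lip$, the difference $|\E g(X_t,\pi_t)-\E g(X^*_t,\pi^*_t)|$ is bounded by the sum of $\P(\tau>n)$, the left hand side of \eqref{hat} and its starred analogue. Together with \eqref{cond} and \eqref{stat}, this proves \eqref{rate}.

\subsection{Uniqueness and the limit theorems}

By \eqref{exist} and (ii), $D_\nu(t)\to0$ for every $\nu$. We also use the fact that
\begin{equation}\label{qual}
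\lim_{t\to\infty}\|\pi_{0,t}(u)-\pi_{0,t}(v)\|=0\quad\P_x\text{-a.s.\ for all }x,u,v.
\end{equation}
This is van Handel's form of stability \cite{vH09}. Here it follows from Theorem \ref{stab} below, whose proof uses only the three lemmas, with a common rate for $u$ and $v$ built as in \eqref{exist}. Taking $v=\delta_x$, we see that the pair converges in law to $\M$ from every starting point $(x,u)$. So $\M$ is the only invariant measure.

The stationary process $(X,\tilde\pi)$ is ergodic, being a factor of the mixing process formed by $X$ and the increments of $B$. Hence it obeys Birkhoff's theorem. By \eqref{qual} and the Markov property at the times $0$ and $\tau T$, each of
\begin{equation}\label{three}
\|\tilde\pi_t-\pi_{0,t}(\mu)\|\ \ (\text{under }\P_\mu),\qquad\|\pi^*_t-\hat\pi^*_t\|,\qquad\|\hat\pi_t-\pi_t\|
\end{equation}
tends to zero a.s. In view of \eqref{law}, the law of large numbers passes to $(X,\pi)$ under $\P_\nu$ for every $g\in\Lip$. Since $\Lip$ contains a countable convergence determining class for $\s\times\mathcal P(\s)$, both limits in (i) extend to bounded continuous $g$.

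Under the hypothesis of (iii) the rate \eqref{exist} is integrable. By \eqref{stat} and \eqref{hat}, the three functions in \eqref{three} are then a.s.\ integrable at infinity. So it suffices to treat the stationary process $f_t=g(X_t,\tilde\pi_t)-\M(g)$. Let $\F_0$ be generated by $X$ and the increments of $Y$ on $(-\infty,0]$. Replacing $\tilde\pi_t$ by $\pi_{t/2,t}(\mu)$ changes $f_t$ by at most $\beta^Y_\mu(t/2)$ in $L^1$, and gives a function of the future after time $t/2$. Therefore
$$
\E_\mu\big|\E_\mu(f_t|\F_0)\big|\le2\beta^Y_\mu(t/2)+\beta(t/2),
$$
which is integrable. By \cite[Theorem 1]{DR}, a bounded, centered, adapted, stationary and ergodic sequence $(\zeta_i)$ with $\sum_i\E|\E(\zeta_i|\F_0)|<\infty$ satisfies Donsker's invariance principle, possibly with zero variance. Applied to $\zeta_i=\int_{i-1}^if_tdt$, this proves (iii). \qed

\section{The proof of Theorem \ref{sharp}}\label{pr2}

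The signal will be a Poisson system of intervals. The observer sees their endpoints, but not which of them are left endpoints and which are right ones. As in Kaijser's example \cite{Ka}, what remains hidden is a parity. A single endpoint in the middle of $[0,t]$ may belong to an interval covering $0$ or to one covering $t$. Either interval need only be a little longer than $t/2$, and this is the source of the constant $1/2$.

\subsection{The model}

Each {\em level} $k\ge1$ has parameters $p_k\le1/4$, $m_k\ge1$ and $H_k>0$, where $0<p_{k+1}\le p_k/2$ and $m_k\uparrow\infty$. It also has a function $f_k(l)$, equal either to $p_k\one_{(0,1)}(l)$ or to $p_ke^{-l}\one_{(0,1/p_k)}(l)$. Let $b_k$ be the right end of the support of $f_k$. The intervals $[s,s')$ of level $k$ form a Poisson process with intensity $m_k^{-2}f_k\big((s'-s)/m_k\big)ds\,ds'$, independently for different levels.

An interval is {\em active} at time $t$ if $s\le t<s'+1$. The state $X_t$ is the finite list of the levels, lengths and ages of the active intervals.\footnote{Record the age as a fraction of the total active time, regarded as a point of $\Real/\mathbb Z$. Then $X$ is c\`adl\`ag in the Polish space of finite counting measures on $\mathbb N\times(0,\infty)\times\Real/\mathbb Z$.} This is a Markov process. Two copies which receive the same new intervals agree once their initial intervals are no longer active. Hence $X$ is ergodic, and $\beta(t)$ is at most twice the mean number of intervals active at both times $0$ and $t$. As $f_k(l)\le p_ke^{1-l}$,
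\begin{equation}\label{beta}
\beta(t)\le2\sum_k\int f_k(l)\Big(l-\frac{t-1}{m_k}\Big)^+dl\le15\sum_{k:\,b_km_k+1>t}p_ke^{-t/m_k}.
\end{equation}
Let $\zeta^k_t$ be the sum of $1-(t-z)$ over the endpoints $z\in(t-1,t]$ of the intervals of level $k$. It is a function of $X_t$, and its jump times are exactly these endpoints. Take $\sigma=1$ and $h(X_t)=\sum_kH_k\zeta^k_t$, which is locally bounded in $t$.

Let $A_k$ be the set of states in which an odd number of intervals of level $k$ contain the present time, and let $g_k(x,u)=u(A_k)(1-u(A_k))$. Then $g_k\in\Lip$. The quantity $\E_\mu g_k(X_t,\pi_t)$ is the least mean square error in estimating $\one_{A_k}(X_t)$ from $Y_{0,t}$, and $\M(g_k)$ is the corresponding error when the whole past is observed.

\subsection{The error on a finite window}

Consider a single level with $m_k=1$ and $f_k=f$. Let $\err(f,v)$ be the least mean square error in estimating the parity at time $v$ from the endpoints in $(0,v)$. The path $Y_{0,t}$ is a function of the endpoints of level $k$ in $(-1,t)$ and of variables independent of that level. By scaling,
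\begin{equation}\label{window}
\E_\mu g_k(X_t,\pi_t)\ge\err(f_k,v)\quad\text{for }t=vm_k-1,\ v\ge1 .
\end{equation}

Suppose that an odd number $n$ of endpoints divide $(0,v)$ into gaps of lengths $l_0,\dots,l_n$. The intervals may cover just the gaps with even indices, or just those with odd indices, and these two explanations give different parities at $v$. With $F(l)=\int_l^\infty f$ and $\Lambda=\int(v+l)f(l)dl$, their densities are
$$
d_0=e^{-\Lambda}F(l_0)f(l_2)\cdots f(l_{n-1}),\qquad d_1=e^{-\Lambda}f(l_1)\cdots f(l_{n-2})F(l_n).
$$
The function $d_0d_1/(d_0+d_1)$ increases in both arguments and is at least $\frac12\min(d_0,d_1)$. Hence $\err(f,v)\ge\frac12\int\min(d_0,d_1)$, where the integral is over the positions of the endpoints. This gives three estimates:
\begin{align}
\err(p\one_{(0,1)},v)&\ge c_vp\quad\text{for }1<v<2,\label{e1}\\
\err(p\one_{(0,1)},v)&>0\quad\text{for all }v,\label{e2}\\
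\err\big(pe^{-l}\one_{(0,1/p)},1/p\big)&\ge c_0e^{-1/(2p)},\label{e3}
\end{align}
where $c_v,c_0>0$ do not depend on $p\le1/4$. For \eqref{e1} take $n=1$, and for \eqref{e2} take $n>v$. For \eqref{e3} take $n=3$ and $v=1/p\ge4$. Then $\Lambda\le2$, and the set $\{|l_0+l_2-v/2|\le1\}$ has volume at least $v^2/4$. On this set all $l_i\le v-1$, so that $F(l_i)\ge pe^{-l_i}/2$ and $\min(d_0,d_1)\ge\frac12p^2e^{-v/2-3}$.

\subsection{The error in equilibrium}

Fix the levels below $k$, as well as $f_k$, $m_k$ and a number $\eta>0$. We claim that $\M(g_k)<\eta$ if $H_k$ is large enough and $\sum_{j>k}p_j$ is small enough, whatever the other parameters of the higher levels are.

A stretch of time of length $b_km_k$ without endpoints of level $k$ meets no interval of that level. After such a stretch the parity is found by counting endpoints. The probability that $(0,t')$ contains such a stretch tends to one as $t'\to\infty$. So for a large fixed $t'$ there is a Borel function, and hence also a continuous function, $\Phi:C[0,t']\to[0,1]$ such that
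$$
\E_\mu\big(\one_{A_k}(X_{t'})-\Phi(I)\big)^2<\eta/2,\qquad I_t:=\int_0^t\zeta^k_sds .
$$
Let $Y^{(k)}$ be the observation process with the levels above $k$ removed. As $H_k\to\infty$, $Y^{(k)}/H_k\to I$ uniformly on $[0,t']$. So for large $H_k$ the last inequality holds with $Y^{(k)}/H_k$ in place of $I$. Finally, $Y=Y^{(k)}$ on $[0,t']$ outside an event of probability at most $e(t'+2)\sum_{j>k}p_j$. This proves the claim.

\subsection{The choice of parameters}

We construct the levels one after another. At level $k$ we choose $f_k$, $m_k$ and a number $v_k\ge1$, and then apply the claim with $\eta=\frac12\err(f_k,v_k)$. By \eqref{window},
\begin{equation}\label{low}
D_\mu(t_k)\ge\tfrac12\err(f_k,v_k),\qquad t_k:=v_km_k-1 .
\end{equation}
The earlier levels only require $p_k$ to be small and $m_k$ to be large.

(a) Take $f_k=p_k\one_{(0,1)}$ with $p_k=r(m_k+1)$ and $m_k$ large. Then $\beta\le30r$ by \eqref{beta}. Let $v_k$ take each of the values $2-1/j$, $j\ge2$, infinitely often. Given $\kappa>1/2$, one of these values $v$ satisfies $\kappa v>1$. For large $k$ with $v_k=v$ we have $\kappa t_k\ge m_k+1$, and \eqref{e1} and \eqref{low} give $D_\mu(t_k)\ge\frac12c_vr(\kappa t_k)$.

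(b) Take $f_k=p_ke^{-l}\one_{(0,1/p_k)}$ and $v_k=1/p_k$. The function $r(t)=\sum_kp_ke^{-t/m_k}/\sum_kp_k$ is a log-convex rate, and $\beta=O(r)$ by \eqref{beta}. Put $w_k=p_ke^{-v_k/2}$. Choose $m_k$ so large that $\sum_{j<k}p_je^{-t_k/(2m_j)}+e^{-t_k/k}\le w_k$, and require $\sum_{j>k}p_j\le w_k$. Then $r(t_k/2)+e^{-ct_k}=O(w_k)$ for every $c>0$. On the other hand $D_\mu(t_k)\ge c_0w_k/(2p_k)$ by \eqref{e3}, and $p_k\to0$.

(c) Take $f_k=p_k\one_{(0,1)}$, $v_k=k$ and $w_k=\err(f_k,k)/k$, which is positive by \eqref{e2}. Require $e^{-m_k}\le w_k$ and $\sum_{j>k}p_j\le w_k$. For fixed $c>0$ and large $k$ we have $ct_k\ge m_k+1$, and so $\beta(ct_k)+e^{-ct_k}\le16w_k$. But $D_\mu(t_k)\ge kw_k/2$. \qed

\section{Application to filter stability}\label{apl}

\subsection{A brief survey}\label{survey}

Let $\pi_t=\pi_{0,t}(\nu)$ and $\bar\pi_t=\pi_{0,t}(\bar\nu)$ be two filters run on the same observations. Their {\em stability index} is
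$$
\gamma=\varlimsup_{t\to\infty}\frac1t\log\|\pi_t-\bar\pi_t\| .
$$
It is negative for finite ergodic chains \cite{BCL}. It is also negative when the transition densities are bounded above and below \cite{AZ,DG}, and the lower bound was relaxed in \cite{CL}. For a class of recurrent signals in Euclidean space, M.~Kleptsyna and A.~Veretennikov \cite{KV} obtained exponential and polynomial rates from local two-sided bounds. In \cite{DFMP} such local bounds are combined with a drift condition which involves the likelihood, and \cite{DMR} develops a coupling approach. These three papers are the closest to the present one. Recent quantitative work deals with finite hidden state spaces \cite{LS,Me} and with linear models \cite{NP}. For a general ergodic signal, \cite{vH09} gives $\|\pi_t-\bar\pi_t\|\to0$ with no rate.

\subsection{Stability at the rate of the signal}

\begin{thm}\label{stab}
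Let $X$ be ergodic, and let $\nu$ and $\bar\nu$ both satisfy \eqref{A} with a rate $r$.
\begin{enumerate}
\item[(i)] For every $\kappa\in(0,1)$ there is $c>0$, independent of $\nu$ and $\bar\nu$, such that, whatever the true law of $X_0$ is,
$$
\|\pi_t-\bar\pi_t\|=O\big(r(t)^\kappa+e^{-ct}\big)\quad\text{a.s.}
$$
In particular, if $X$ is geometrically ergodic, then $\gamma$ is a.s.\ bounded by a negative constant, the same for all $\nu,\bar\nu$ which integrate $V$.
\item[(ii)] Suppose either that $\nu\le C\bar\nu$, or that $h$ is bounded and $r(t)=e^{-\lambda t}$. Then for every $\kappa\in(0,1/2)$ there is $c>0$ such that $\E_\nu\|\pi_t-\bar\pi_t\|=O\big(r(\kappa t)+e^{-ct}\big)$.
\end{enumerate}
\end{thm}

For a subexponential rate, (i) reads $\|\pi_t-\bar\pi_t\|\le r(t)^{1-o(1)}$. So the factor $1/2$ is not lost along typical observations. The exponent $1$ cannot be improved, as the case $h=0$ shows. In the geometric case $c$ cannot be bounded below in terms of the signal alone, since even for a finite chain $\gamma$ may tend to zero with $\sigma$ (see \cite{DZ}).

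\begin{proof}
We first show that the laws of the whole observation path are equivalent for all initial distributions; this fact is due to \cite{vH09}. Let $\Q^s_u$ be the law of $(Y_{0,s},X_s,Y_{s,\infty})$ under $\P_u$, modified so that $Y_{0,s}$ has the law $W_s$ and is independent of the other two components. By \eqref{K} it is equivalent to the unmodified law. Given $u$ and $v$, the Hahn decomposition provides a set $A$ on which $uP_s\le2vP_s$ and for which $uP_s(A^c)\le2\|uP_s-vP_s\|$. Then $\Q^s_u\le2\Q^s_v$ on $\{X_s\in A\}$. Hence a $\P_v$-null event in $\F^Y_\infty$ has $\P_u$-probability at most $2\|uP_s-vP_s\|$, which tends to zero as $s\to\infty$.

(i) Choose $\eps$ with $1-6\eps=\kappa$. Decrease $c$ in Lemma \ref{dev} so that $\varrho^\eps\le e^{-cT}$, and let $n_i=\min\{n:\psi(nT)\ge i\}$. By \eqref{LD} and \eqref{sub}, $\P_\nu(N_{n_i}\ge an_i)\le Ce^{-(a-\eps)i}$ for each $a\le1$. Doob's maximal inequality and the Borel--Cantelli lemma show that, $\P_\nu$-a.s., for all large $i$
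$$
\sup_{t\in\mathbb Q_+}\P_\nu(N_{n_i}\ge an_i|\F^Y_t)\le e^{-(a-2\eps)i}.
$$
The same holds for $\bar\nu$. By equivalence, both statements hold a.s.\ under any initial law. Apply Lemma \ref{switch} with $k=0$, $n=n_i$ and trivial $\K$. For large $i$ and rational $t\ge nT$, conditional independence of the copies gives
\begin{align*}
\|\pi_t-\bar\pi_t\|&\le\varrho^{\eps n}+\sum_{0\le j\le1/\eps}\P_\nu(N_n\ge j\eps n|\F^Y_t)\,\P_{\bar\nu}\big(N_n\ge(1-(j+2)\eps)n\big|\F^Y_t\big)\\
&\le Ce^{-(1-6\eps)i}.
\end{align*}
The bound extends to real $t\ge n_iT$, since the filters are weakly right continuous and the distance is weakly lower semicontinuous. For $t<n_{i+1}T$ we have $\psi(t)\le i+1+\psi(T)$. Thus $\|\pi_t-\bar\pi_t\|=O(e^{-\kappa\psi(t)})$, which proves (i).

(ii) Take $a$ and $n$ as in Section \ref{sec-rate}, and put $F_u=\P_u(N_n\ge an|\F^Y_t)$. By Lemma \ref{switch},
$$
\|\pi_t-\bar\pi_t\|\le F_\nu+F_{\bar\nu}+\varrho^{(1-2a)n}.
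$$
Both $\E_\nu F_\nu$ and $\E_{\bar\nu}F_{\bar\nu}$ are negligible by \eqref{LD}. This settles the case $\nu\le C\bar\nu$. If $h$ is bounded, let $b=\sup|h|^2/\sigma^2$. The densities $d\P_u/d\Q^s_u$ and $d\Q^s_u/d\P_u$ have second moments at most $e^{bs}$, under $\Q^s_u$ and $\P_u$ respectively. The first paragraph and two applications of the Cauchy--Schwarz inequality then give
$$
\E_\nu F_{\bar\nu}\le2\|\nu P_s-\bar\nu P_s\|+2e^{bs}\big(\E_{\bar\nu}F_{\bar\nu}\big)^{1/4}.
$$
For exponential $r$, both terms decay exponentially if $s$ is a small multiple of $t$.
\end{proof}

\subsection{Arbitrary observations}

Without observation noise the filter of an ergodic signal may be unstable \cite{Ka}. The qualitative theory for discrete state spaces is given in \cite{CvH}. We show that instability is the only obstruction to our estimates.

Let time be discrete. Suppose that, given the past, $(Y_{t+1},X_{t+1})$ has the law $K_1(X_t,\cdot)$, where $K_1$ is an arbitrary probability kernel and $Y$ takes values in a Polish space. Write $Y_{s,t}=(Y_{s+1},\dots,Y_t)$, let $K_t(x,\cdot)$ be the law of $(Y_{0,t},X_t)$ under $\P_x$, and define $\pi_{s,t}(\delta_x)$ by disintegrating $K_{t-s}(x,\cdot)$. Then $\pi_t$, $\tilde\pi_t$, the law $\M$ of $(X_0,\tilde\pi_0)$, and the functions $D_\nu$ and $\beta^Y_\nu$ are defined as before.

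\begin{thm}\label{general}
Let $X$ be ergodic and suppose that $\varliminf_{t\to\infty}\beta^Y_\mu(t)=0$. If \eqref{A} holds with a rate $r$, then for every $\kappa\in(0,1/2)$ there is $c>0$ such that
$$
\beta^Y_\nu(t)+D_\nu(t)=O\big(r(\kappa t)+e^{-ct}\big).
$$
\end{thm}

The hypothesis on $\beta^Y_\mu$ is clearly necessary for this conclusion with $\nu=\mu$. It holds automatically for observations with positive densities, since Lemma \ref{split} then applies unchanged.

\begin{proof}
Lemma \ref{dev}, Lemma \ref{switch} with $\bar\nu=\nu$, and the estimates of Section \ref{sec-rate} use only the Markov property, \eqref{A}, ergodicity and (S1)--(S2). So we need only construct splittings with arbitrarily small defect. Choose $L$ for which both $\eta:=\beta^Y_\mu(L)$ and $\beta(L)$ are small. Work under $\P_\mu$, write $\mathbf Y=Y_{0,2L}$, and put
$$
\beta_{i,j}=\E\big\|\P(X_i\in\cdot\,|X_j,\mathbf Y)-\P(X_i\in\cdot\,|\mathbf Y)\big\| .
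$$
This is the mean distance between the conditional law of $(X_i,X_j)$ and the product of its marginals, so it is symmetric in $i,j$. The same symmetry holds for $\beta^Y_\mu(L)$.

By the Markov property $\P(X_0\in\cdot\,|X_L,\mathbf Y)=\P(X_0\in\cdot\,|X_L,Y_{0,L})$. This is at mean distance $\eta$ from $\P(X_0\in\cdot\,|Y_{0,L})$, which is a function of $\mathbf Y$. Jensen's inequality and the triangle inequality give $\beta_{0,L}\le2\eta$. Similarly $\beta_{2L,L}\le2\eta$. Since $(X_0,X_L,X_{2L})$ is a Markov chain given $\mathbf Y$, also $\beta_{0,2L}\le2\eta$.

Let $m_y$ and $m'_y$ be the laws of $X_L$ and $X_{2L}$ given $\mathbf Y=y$. Each of the sets
\begin{align*}
A&=\big\{(x,y):\|\P(X_L\in\cdot\,|X_0=x,\mathbf Y=y)-m_y\|\le1/6\big\},\\
A'&=\big\{(y,x'):\|\P(X_L\in\cdot\,|\mathbf Y=y,X_{2L}=x')-m_y\|\le1/6\big\}
\end{align*}
has probability at least $1-12\eta$. Let $p(x,y,\cdot)$ and $p'(y,x',\cdot)$ be the densities, with respect to $m_y$, of the absolutely continuous parts of these two conditional laws. On $A$ and $A'$ respectively, each density is at least $1/2$ on a set of $m_y$-measure at least $2/3$. By the Bayes formula and the conditional Markov property, for a.e.\ $(x,y)$
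\begin{align*}
\P(X_{2L}\in dx'|X_0=x,\mathbf Y=y)&\ge\Big(\int p(x,y,z)p'(y,x',z)m_y(dz)\Big)m'_y(dx')\\
&\ge\tfrac1{12}\one_A(x,y)\one_{A'}(y,x')m'_y(dx').
\end{align*}
Let $q'(x,y,x')$ be the density of the last measure with respect to the first, set equal to zero for an exceptional $\mu$-null set of $x$. It satisfies (S1), with some $\alpha$ and $\Gamma$. As in Lemma \ref{split}, it vanishes with probability at most $24\eta+\beta_{0,2L}\le26\eta$.

To obtain (S2) as well, apply Lemma \ref{split} to the signal with no observations. This gives a function $q''(z,x')$, with defect at most $7\beta(L)$, such that the measures $q''(z,x')P_{2L}(z,dx')$ are all proportional to one another. Define $q$ by
$$
q(x,(y,y'),x')K_{4L}(x,dy\,dy',dx')=\alpha(x,dy)\int\Gamma(y,dz)\,q''(z,x')K_{2L}(z,dy',dx').
$$
The integral does not depend on $x$, which gives (S1), and (S2) follows from the property of $q''$. The value of $q$ is the conditional expectation of $q'(X_0,\mathbf Y,X_{2L})q''(X_{2L},X_{4L})$ given $(X_0,Y_{0,4L},X_{4L})$. So it is a.s.\ positive where this product is positive, and its defect is at most $26\eta+7\beta(L)$.
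\end{proof}

\section{Conclusions}

For a signal observed in white noise, the total variation mixing rate of the signal alone controls the convergence of the signal-filtering pair and the stability of the filter. Geometric rates stay geometric and polynomial exponents are preserved. Between these two regimes, filtering can slow the clock by a factor of two and, asymptotically, by no more. For other observation models the same rate of convergence holds whenever the filter forgets the initial state. The constants in the exponential terms are not optimized here. The method relies on convergence in total variation, and it does not cover the weakly ergodic infinite dimensional signals of \cite{TvH14}.

\end{document}
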